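\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oc}{\mathsf{c}}
\newcommand{\orr}{\mathsf{r}}
\newcommand{\rf}{\mathrm{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\tile}[5]{%
\begin{tikzpicture}[baseline=(current bounding box.center)]
\draw (0,0) rectangle (#1,1);
\node[left] at (0,0.5) {$\scriptstyle #2$};
\node[above] at ({#1/2},1) {$\scriptstyle #3$};
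\node[right] at (#1,0.5) {$\scriptstyle #4$};
\node[below] at ({#1/2},0) {$\scriptstyle #5$};
\end{tikzpicture}}

\title[A positive rule for spin Hall--Littlewood functions]{A positive Littlewood--Richardson rule for spin Hall--Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a cancellation-free puzzle rule for the structure constants of spin Hall--Littlewood functions, in which every tile has a factorised weight. It shows that the constants computed by Gunna, Wheeler and Zinn-Justin are non-negative for $0\le q,s<1$, and it allows us to find all real $(q,s)$ with $s\neq0$ for which they are non-negative. The rule extends to the fully inhomogeneous functions, with independent parameters in the two factors. We deduce a positivity theorem of Graham type, and refine it to the product of a symmetric and a nonsymmetric function. The proofs rest on a normal ordering identity in a $q$-boson algebra built from Demazure--Lusztig operators.
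\end{abstract}

\maketitle

\section{Introduction}

The Littlewood--Richardson rule computes the structure constants of \emph{Schur polynomials} and shows at the same time that they are non-negative. Non-negativity persists for \emph{Hall--Littlewood polynomials} with parameter $0\le q<1$. Borodin's \emph{spin Hall--Littlewood functions} \cite{Bor} depend on a second parameter $s$. Gunna, Wheeler and Zinn-Justin \cite{GWZJ} proved that the expansion
\begin{equation}\label{eq:product}
\rf_\lambda(x_1,\dots,x_n)\,\rf_\mu(x_1,\dots,x_n)=\sum_\nu \cc^\nu_{\lambda\mu}(q,s)\,\rf_\nu(x_1,\dots,x_n)
\end{equation}
is finite, and expressed its coefficients through \emph{higher spin puzzles}. The weight of each of their tiles is a double sum with terms of both signs, so the sign of $\cc^\nu_{\lambda\mu}$ cannot be read off from their formula. Their theorem concerns the homogeneous functions, whose parameters are the same at all sites.

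We strengthen that theorem in three ways.
\begin{enumerate}
\item We replace the tiles by finer ones whose weights are products of factors that are non-negative for $0\le q,s<1$ (Theorem~\ref{thm:hom}). For real parameters with $s\ne0$, away from degenerate values, we prove that
\[
\cc^\nu_{\lambda\mu}(q,s)\ge0\ \text{ for all }n,\lambda,\mu,\nu
\quad\Longleftrightarrow\quad
(q,s)\in\big([0,1)\times(0,1)\big)\cup(1,\infty)^2 .
\]
We also determine which coefficients vanish when $0<q,s<1$ (Theorem~\ref{thm:range}).
\item We extend the rule to the fully inhomogeneous functions of Borodin and Petrov \cite{BP}, which have two parameters at each site. The two factors may have different parameters (Theorem~\ref{thm:inhom}). When they have the same ones, the rule is positive in a sense analogous to Graham's (Theorem~\ref{thm:graham}). This covers the stable spin Hall--Littlewood functions.
\item We prove the same positivity for the product of a symmetric and a nonsymmetric function (Theorem~\ref{thm:nonsym}).
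\end{enumerate}

\subsection{Positivity and Littlewood--Richardson coefficients}
Product rules are known for several degenerations and relatives of these functions.
\begin{itemize}
\item \emph{Hall--Littlewood polynomials}: tableaux \cite{Mac} and honeycombs \cite{ZJ}. The formulas of Schwer \cite{Sch} and Ram \cite{Ram} show non-negativity for $0\le q<1$.
\item \emph{Grothendieck polynomials}: Buch's cancellation-free rule \cite{Buch}, and lattice models \cite{WZJ}.
\item \emph{Factorial Schur polynomials}: the Molev--Sagan rule for two sets of parameters \cite{MS}, and Knutson--Tao puzzles \cite{KT}, which exhibit Graham's positivity \cite{Gra}.
\item \emph{Six-vertex wave functions and motivic Segre classes}: puzzles \cite{KZJ,GWZJ}. For the six-vertex functions, positivity up to an overall sign is proved in \cite[Theorem~3.3]{GWZJ}.
\item \emph{Nonsymmetric polynomials}: positive rules for multiplying a key polynomial or a Demazure atom by a Schur polynomial \cite{HLMW}, and their recent Hall--Littlewood analogues, due to Du, Jin and Lin \cite{DJL}.
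\end{itemize}

The edge labels and boundary conditions of our homogeneous puzzles come from \cite{GWZJ}, where the weights are found by specialising an inhomogeneous solution of the Yang--Baxter equation. We obtain our weights from the affine Hecke algebra, as Schwer and Ram do at $s=0$; see \cite{Tak} for a Hecke algebra approach to related wave functions. We construct operators $A,B,K,Y,Z$ which add a variable to a function, or move a variable between two groups. They satisfy $q$-boson relations, and a tile is one term of an identity
\[
(Y-aK)^\delta A^\alpha\cdot B^\beta(Z-dY)^\gamma
=\sum \mathrm{wt}\cdot B^{\beta'}(Y-cZ)^{\gamma'}\cdot(K-bY)^{\delta'}A^{\alpha'} .
\]
We pass from the left side to the right side by six binomial expansions, none of which introduces a sign.

\subsection{Layout of the paper}
Section~\ref{sec:prelim} introduces the functions and the Hecke operators. The puzzles, the theorems and some examples are in Section~\ref{sec:main}. Section~\ref{sec:tile} proves the identity above. Sections~\ref{sec:hom}, \ref{sec:inhom} and \ref{sec:nonsym} apply it to the homogeneous, inhomogeneous and nonsymmetric functions. The appendix contains a non-commutative binomial formula.

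\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $(x;q)_k=\prod_{i=0}^{k-1}(1-q^ix)$ and
\[
[k]=\frac{1-q^k}{1-q},\qquad [k]!=[1]\cdots[k],\qquad
\qb{k}{j}=\frac{[k]!}{[j]!\,[k-j]!},\qquad
\br{x}{y}_k=\prod_{i=0}^{k-1}(q^ix-y).
\]
Partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ have exactly $n$ parts, and $m_i(\lambda)$ is the number of parts equal to $i$.

\subsection{Inhomogeneous spin Hall--Littlewood functions}
\begin{dfn}
Given parameters $a_1,a_2,\dots$ and $b_0,b_1,\dots$, put
\[
\phi_k(x)=\prod_{i=1}^k\frac{x-b_{i-1}}{1-a_ix},\qquad
\phi_\lambda=\prod_{i=1}^n\phi_{\lambda_i}(x_i),\qquad
F_\lambda=\sum_{\sigma\in \mathfrak S_n}\sigma\Big(\phi_\lambda\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}\Big).
\]
We write $\widetilde\phi_k$ and $\widetilde F_\lambda$ for the same functions with $a_i,b_i$ replaced by new parameters $c_i,d_i$.
\end{dfn}

Up to constant factors, the function of \cite{BP} with parameters $s_j,\xi_j$ is $F_{\lambda+1^n}/\prod_i(x_i-b_0)$, where $a_{j+1}=s_j\xi_j$ and $b_{j+1}=s_j/\xi_j$. Taking $b_0=0$ and all other parameters equal to $s$ makes $F_\lambda$ a multiple of the stable spin Hall--Littlewood function \cite{GdGW,BW1}. If all $a_i$ and $b_i$ vanish, it is a multiple of the Hall--Littlewood polynomial $P_\lambda$. If $q=0$, $b_i=0$ and $a_i=a$, it is a Grothendieck polynomial in the variables $x_i/(1-ax_i)$.

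For general parameters the expansion of a product is infinite, and we treat it formally. Let $\mathcal R_n$ be the completion, with respect to total degree, of the polynomial ring over $\mathbb Q(q)$ in $x_1,\dots,x_n$ and all the $a_i,b_i,c_i,d_i$. We write $O(k)$ for an element with no terms of degree below $k$. Then $\phi_k=O(k)$, so every sum $\sum_\nu C_\nu F_\nu$ with $C_\nu\in\mathcal R_0$ converges. The lowest component of $F_\nu$ is its value at $a_1=a_2=\dots=0$, whose part of top degree in $x$ is a non-zero multiple of $P_\nu$. These lowest components are linearly independent, so the sum determines its coefficients $C_\nu$.

\subsection{Relation to the homogeneous functions}
By \cite[Corollary~2.11]{GWZJ}, the functions in \eqref{eq:product} are
\begin{equation}\label{eq:GWZJ}
\rf_\lambda(x;q,s)=\frac{(1-q)^n}{\prod_i(x_i-s)}\sum_{\sigma\in \mathfrak S_n}\sigma\Big(\prod_{i<j}\frac{x_j-qx_i}{x_j-x_i}\prod_i\Big(\frac{1-sx_i}{x_i-s}\Big)^{\lambda_i}\Big).
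\end{equation}
They are indexed there by the vector $(m_0(\lambda),m_1(\lambda),\dots)$. Hence
\begin{equation}\label{eq:relation}
\rf_\lambda(x_1^{-1},\dots,x_n^{-1})=(1-q)^n\prod_{i=1}^n\frac{x_i}{1-sx_i}\cdot F_\lambda\big|_{a_j=b_j=s\text{ for all }j}.
\end{equation}

\subsection{Hecke algebra}
Let $\sigma_i$ exchange $x_i$ and $x_{i+1}$. The Demazure--Lusztig operators
\[
T_i=\sigma_i+\frac{(1-q)x_i}{x_i-x_{i+1}}(1-\sigma_i)
\]
act on $\mathcal R_n$ and preserve degrees. We recall their standard properties; see \cite[Chapters~4 and~5]{Mac2}. They satisfy the braid relations and $T_i^2=(1-q)T_i+q$. We put $\bar T_i=T_i-1+q=qT_i^{-1}$, and define $T_\sigma$ and $\bar T_\sigma$ as products along a reduced word of $\sigma$. One has $T_iG=G$ if and only if $\sigma_iG=G$, and in that case $T_i$ commutes with multiplication by $G$. Moreover
\begin{equation}\label{eq:Tx}
T_i\,x_{i+1}=x_i\,\bar T_i,\qquad x_{i+1}\,T_i=\bar T_i\,x_i .
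\end{equation}
Let $T_{[i,j]}=T_iT_{i+1}\cdots T_{j-1}$ and $\bar T_{[i,j]}=\bar T_i\bar T_{i+1}\cdots\bar T_{j-1}$, both equal to $1$ if $i=j$. The braid relations give
\begin{equation}\label{eq:slide}
T_{[i,j]}\,T_m=T_{m+1}\,T_{[i,j]}\qquad(i\le m\le j-2).
\end{equation}
The symmetriser in $x_i,\dots,x_j$ is
\[
S_{[i,j]}\,G=\sum_\sigma\sigma\Big(G\prod_{i\le v<w\le j}\frac{x_v-qx_w}{x_v-x_w}\Big)=\sum_\sigma q^{\binom{j-i+1}2-\ell(\sigma)}\,T_\sigma G,
\]
where $\sigma$ runs over the permutations of $\{i,\dots,j\}$. It satisfies $S_{[i,j]}T_m=S_{[i,j]}$ for $i\le m<j$. Therefore
\begin{equation}\label{eq:SS}
S_{[i,j]}\,S_{[i',j']}=[j'-i'+1]!\;S_{[i,j]}\qquad\text{if }[i',j']\subseteq[i,j].
\end{equation}
Decomposing into cosets gives
\begin{equation}\label{eq:J}
S_{[i,j]}=J_{[i,j]}\,S_{[i,j-1]},\qquad J_{[i,j]}=\sum_{m=i}^jq^{m-i}\,T_{[m,j]}.
\end{equation}
In particular $J_{[i,j]}=S_{[i,j]}/[j-i]!$ on functions symmetric in $x_i,\dots,x_{j-1}$.

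\begin{dfn}
Let $\kappa\in\mathbb Z_{\ge0}^n$. Write $\kappa=\sigma\lambda$, where $\lambda$ is a partition and $\sigma$ is as short as possible, and put $\ell(\kappa)=\ell(\sigma)$. The two families of \emph{nonsymmetric} functions are
\[
E_\kappa=T_\sigma\phi_\lambda,\qquad \bar E_\kappa=\bar T_\sigma\phi_\lambda .
\]
\end{dfn}

When all $a_i$ and $b_i$ vanish, these are the $t$-key polynomials and $t$-Demazure atoms of \cite{DJL}, with $t=q$. Both are bases of the polynomial ring, so expansions in either family are unique, as above. When all $a_i$ and $b_i$ equal $s$, the $\bar E_\kappa$ are the nonsymmetric spin Hall--Littlewood functions of \cite{BW2}, up to normalisation, a common symmetric factor and reversal of the variables.

\section{Main Theorems}\label{sec:main}

\subsection{Tiles}
\begin{dfn}\label{def:tile}
A \emph{square tile}
\[
\tile{1}{(\beta,\gamma)}{(\alpha,\delta)}{(\beta',\gamma')}{(\alpha',\delta')}
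\]
consists of non-negative integers $\alpha,\beta,\gamma,\delta$ and six non-negative \emph{inner labels} $p,t,g,e,f,r$ such that
\[
p\le\gamma,\quad t\le\min(\alpha,\beta+p),\quad g\le\delta,\quad e\le g+t,\quad f\le M,\quad r\le L.
\]
Here and below
\[
h=\beta+p-t,\qquad M=g+t-e+\gamma-p,\qquad L=\delta-g+e+f.
\]
The labels on the right and bottom edges are
\[
\alpha'=\alpha+p-t+r,\qquad\beta'=h+r,\qquad\gamma'=L-r,\qquad\delta'=M-f .
\]
The weight of the tile, with parameters $(a,b,c,d)$, is $\mathrm{wt}=\rho\,\pi$, where
\begin{align}
\rho&=q^{(\alpha-t)(\gamma-p)+\binom e2+\binom r2+r\delta'}\,(1-q)^{p+r}\,[t]!\notag\\
&\qquad\times\qb\gamma p\qb\alpha t\qb{\beta+p}t\qb\delta g\qb{g+t}e\qb Mf\qb Lr,\label{eq:rho}\\
\pi&=c^r\,d^e\,\br{c}{q^ha}_g\,\br{b}{d}_f\,\frac{(cd;q)_{\delta'}}{(cd;q)_{g+t}\,(bc;q)_M}.\label{eq:pi}
\end{align}
A \emph{thin tile} and its weight are
\[
\tile{0.4}{(\beta,\gamma)}{(\alpha,0)}{(\beta+t,\,\gamma-t)}{(\alpha+t,0)}\qquad
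\mathrm{wt}=q^{\alpha(\gamma-t)}\qb\gamma t\qquad(0\le t\le\gamma).
\]
\end{dfn}

All tiles obey the conservation laws
\begin{equation}\label{eq:cons}
\alpha+\gamma+\delta=\alpha'+\gamma'+\delta',\qquad
\beta+\gamma+\delta=\beta'+\gamma'+\delta' .
\end{equation}
When $a=b=c=d=s$, the factor $\pi$ vanishes unless $f=0$ and $g\le h$, and then
\begin{equation}\label{eq:pihom}
\pi=\frac{q^{\binom g2}\,s^{g+e+r}\,(q;q)_h}{(q;q)_{h-g}\,(s^2;q)_{g+t}} .
\end{equation}

A \emph{puzzle} is a rectangular array of tiles whose labels agree along common edges. Its weight is the product of the weights of its tiles. Rows are numbered $0,\dots,P$ from the top, where $P\ge\max(\mu_1,\nu_1)$ in the two definitions below.

The choice of $P$ does not matter. Indeed, if $P>\max(\mu_1,\nu_1)$, the second law in \eqref{eq:cons} and the boundary conditions force $\beta=\gamma=\delta=0$ throughout the last row. Such tiles have all inner labels zero, weight $1$, and $\alpha'=\alpha$.

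\subsection{Higher spin puzzles}
\begin{dfn}
A \emph{homogeneous puzzle} with boundary $(\lambda,\mu,\nu)$ has $\lambda_1+1$ columns of square tiles, all with parameters $(s,s,s,s)$, and the following boundary labels:
\[
\begin{tikzpicture}[xscale=1.5,yscale=0.65,baseline=(current bounding box.center)]
\draw[gray] (0,0) grid (4,4);
\draw (0,0) rectangle (4,4);
\foreach \y/\k in {3.5/0,2.5/1,0.5/P}{
\node[left] at (0,\y) {$\scriptstyle (m_{\k}(\mu),0)$};
\node[right] at (4,\y) {$\scriptstyle (0,m_{\k}(\nu))$};}
\node at (-0.4,1.6) {$\vdots$}; \node at (4.4,1.6) {$\vdots$};
\node[above] at (0.5,4) {$\scriptstyle (m_{\lambda_1}(\lambda),0)$};
\node[above] at (1.5,4) {$\cdots$};
\node[above] at (2.5,4) {$\scriptstyle (m_1(\lambda),0)$};
\node[above] at (3.5,4) {$\scriptstyle (m_0(\lambda),0)$};
\foreach \x in {0.5,1.5,2.5,3.5}{\node[below] at (\x,0) {$\scriptstyle (0,0)$};}
\end{tikzpicture}
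\]
\end{dfn}

Writing $(\beta,\beta+\gamma)$ in place of $(\beta,\gamma)$ gives the boundary conditions and conservation laws of \cite[Theorem~3.7]{GWZJ}.

\begin{thm}\label{thm:hom}
The coefficient $\cc^\nu_{\lambda\mu}(q,s)$ is $(1-q)^n$ times the total weight of the homogeneous puzzles with boundary $(\lambda,\mu,\nu)$. In particular, it is a polynomial with non-negative integer coefficients in
\[
q,\qquad 1-q,\qquad s,\qquad (1-q^ks^2)^{-1}\quad(k\ge0).
\]
\end{thm}

\begin{thm}\label{thm:range}
Let $q\ne\pm1$ and $s\ne0$ be real numbers with $q^ks^2\ne1$ for all $k\ge0$.
\begin{enumerate}
\item[(a)] The coefficients $\cc^\nu_{\lambda\mu}(q,s)$ are non-negative for all $n,\lambda,\mu,\nu$ if and only if either $0\le q<1$ and $0<s<1$, or $q>1$ and $s>1$.
\item[(b)] Suppose $0<q,s<1$. Then $\cc^\nu_{\lambda\mu}(q,s)\ne0$ if and only if the edges of the rectangle above can be labelled by pairs of non-negative integers, with the given boundary, so that every square satisfies \eqref{eq:cons} and
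\begin{equation}\label{eq:ineq}
\gamma'\le\alpha+\delta,\qquad\delta'\le\beta+\gamma .
\end{equation}
\end{enumerate}
\end{thm}

On the line $s=0$, Theorem~\ref{thm:hom} recovers the known positivity for $0\le q<1$. We make no claim there for $-1<q<0$, which is a question about classical Hall polynomials.

\begin{ex}
Take $\lambda=(1,1,0)$, $\mu=(1,0,0)$ and $\nu=(2,2,1)$. In a puzzle of non-zero weight, the labels between the two columns, in rows $0$ and $1$, are $(1,0),(0,2)$, or $(0,0),(1,2)$, or $(0,1),(1,1)$. Summing over the inner labels in each case gives
\[
\frac{[2]^2s(1-q^2s^2)}{(1-s^2)^3(1-qs^2)},\qquad
\frac{[2]\,s(1-q^2s^2)}{(1-s^2)^3(1-qs^2)},\qquad
\frac{[2]^2s(1-qs^2)}{(1-s^2)^4}.
\]
After multiplication by $(1-q)^3$, these are the three weights in \cite[Example~3.8]{GWZJ}.
\end{ex}

\subsection{Inhomogeneous puzzles}
\begin{dfn}
An \emph{inhomogeneous puzzle} with boundary $(\lambda,\mu,\nu)$ has, from left to right, a thin column numbered $0$, followed by a square column and a thin column numbered $j$, for each $j=1,\dots,\lambda_1$.
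\begin{itemize}
\item Row $i$ has left label $(0,m_i(\mu))$ and right label $(m_i(\nu),0)$.
\item Thin column $j$ has bottom label $(m_j(\lambda),0)$.
\item All other top and bottom labels are $(0,0)$.
\item The square tile in row $i$ and column $j$ has parameters $(a_i,b_i,c_j,d_{j-1})$.
\end{itemize}
The value of $a_0$ is irrelevant, since $\delta=0$ in row $0$.
\end{dfn}

\begin{thm}\label{thm:inhom}
In $\mathcal R_n$ we have
\[
\widetilde F_\lambda\,F_\mu=\sum_\nu C^\nu_{\lambda\mu}\,F_\nu ,
\]
where $C^\nu_{\lambda\mu}$ is $\prod_{j\ge0}[m_j(\lambda)]!$ times the total weight of the finitely many inhomogeneous puzzles with boundary $(\lambda,\mu,\nu)$. If all the $a_i$ and $c_j$ are equal, only partitions with $\nu_1\le\lambda_1+\mu_1$ occur.
\end{thm}

Let $\mathcal P_n$ be the set of polynomials with non-negative integer coefficients in $q$, $1-q$, the $a_j$, the $b_i$, the $(1-q^ha_jb_i)^{\pm1}$, and the products
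\[
\br{b_i}{b_{j-1}}_k,\qquad\br{a_j}{q^ha_i}_k\qquad(i\ge j\ge1,\ \ h\ge0,\ \ k\le n).
\]
These products play the role of the positive roots in Graham's theorem. For real $x,y\ge0$ and $0\le q<1$, write
\[
y\preceq x\qquad\text{if}\qquad y\le q^{n-1}x\quad\text{or}\quad y\in\{x,qx,q^2x,\dots\}.
\]

\begin{thm}\label{thm:graham}
Let $c_j=a_j$ and $d_j=b_j$ for all $j$. Then the weight of every inhomogeneous puzzle lies in $\mathcal P_n$, and so does $C^\nu_{\lambda\mu}$. The elements of $\mathcal P_n$ are non-negative whenever $0\le q<1$, the parameters are non-negative, $a_jb_i<1$ for all $i,j$, and
\begin{equation}\label{eq:order}
b_0\preceq b_1\preceq b_2\preceq\cdots,\qquad a_1\succeq a_2\succeq a_3\succeq\cdots .
\end{equation}
In particular, the structure constants of the stable spin Hall--Littlewood functions are non-negative for $0\le q,s<1$.
\end{thm}

\begin{ex}
For $n=2$, with all $a_j=c_j=a$ and $d_j=b_j$, the rule gives
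\[
(1-ab_1)\,F_{10}^2=(b_1-qb_0)F_{10}+(1-qab_1)F_{11}+(1-qab_0)F_{20}+(1-q)a\,F_{21}.
\]
\end{ex}

\begin{remark}
The relation $\preceq$ in \eqref{eq:order} cannot be replaced by $\le$. In $k$ variables a single puzzle contributes to
\[
C^{1^k}_{1^k,1^k}=[k]!\,\br{b_1}{b_0}_k\big/(a_1b_1;q)_k ,
\]
and this is non-negative for all $k\le n$ exactly when $b_0\preceq b_1$. We do not claim that all of \eqref{eq:order} is necessary.
\end{remark}

\subsection{Nonsymmetric functions}
Let $\omega$ be the longest element of $\mathfrak S_n$, so that $\omega\kappa$ is the reverse of $\kappa$.

\begin{thm}\label{thm:nonsym}
For every $\kappa\in\mathbb Z_{\ge0}^n$ and every partition $\mu$, there are $D^{\kappa'}_{\kappa\mu}\in\mathcal P_n$ such that
\[
E_\kappa F_\mu=\sum_{\kappa'}D^{\kappa'}_{\kappa\mu}\,E_{\kappa'},\qquad
\bar E_\kappa F_\mu=\sum_{\kappa'}q^{\ell(\kappa)-\ell(\kappa')}D^{\omega\kappa'}_{\omega\kappa,\mu}\,\bar E_{\kappa'} .
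\]
\end{thm}

When all $a_i$ and $b_i$ vanish, $\mathcal P_n$ becomes $\mathbb N[q,1-q]$, and the theorem is contained in \cite{DJL}.

\section{The tile relation}\label{sec:tile}

\subsection{Operators}
Put $N=k+l$. Let $W_{k,l}\subseteq\mathcal R_N$ consist of the functions symmetric in $x_1,\dots,x_k$. Let $V_{k,l}\subseteq W_{k,l}$ consist of those which are also symmetric in $x_{k+1},\dots,x_N$. We work in the external direct sums $W=\bigoplus W_{k,l}$ and $V=\bigoplus V_{k,l}$. For power series $\psi,\phi$ in one variable and $G\in W_{k,l}$, define
\begin{align*}
\oa_v(\psi)\,G&=J_{[1,k+1]}\,\psi(x_{k+1})\,\bar T_{[k+1,k+v]}\,G\ \in W_{k+1,l-1}&&(1\le v\le l),\\
\ob_v(\phi)\,G&=T_{[k+v,N+1]}\,\phi(x_{N+1})\,G\ \in W_{k,l+1}&&(1\le v\le l+1),\\
\oc(\psi,\phi)\,G&=\oa_1(\psi)\,\ob_1(\phi)\,G\ \in W_{k+1,l}.
\end{align*}
For other values of $v$, the operators $\oa_v$ and $\ob_v$ are zero on $W_{k,l}$. Fix $\psi$ and $\phi$, and abbreviate
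\[
A_v=\oa_v(x\psi),\quad B_v=\ob_v(\phi),\quad Y=\oc(\psi,\phi),\quad K=\oc(\psi,x\phi),\quad Z=\oc(x\psi,\phi).
\]

Let $\tau_v$ act on $W_{k,l}$ as $T_{k+v}$, for $1\le v<l$. By \eqref{eq:slide},
\begin{equation}\label{eq:tau}
\oc(\psi,\phi)\,\tau_v=\tau_v\,\oc(\psi,\phi).
\end{equation}

\begin{lemma}\label{lem:rel}
The following relations hold on $W_{k,l}$.
\begin{enumerate}
\item[(i)] $YB_v=B_vY$, \ $ZB_v=B_vZ$, \ $KB_v=qB_vK$.
\item[(ii)] $A_vY=qYA_v$, \ $A_vK=qKA_v$.
\item[(iii)] For $1\le v,w\le l+1$,
\[
A_vB_w=\begin{cases}B_{w-1}A_v&\text{if }v<w,\\ K+(1-q)\sum_{y\ge v}B_yA_y&\text{if }v=w,\\ qB_wA_{v-1}&\text{if }v>w.\end{cases}
\]
\item[(iv)] $Z=K+(1-q)\sum_vB_vA_v$, \ $KY=qYK$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B_v=\tau_v\cdots\tau_lB_{l+1}$ and $A_v=q^{v-1}A_1\tau_1^{-1}\cdots\tau_{v-1}^{-1}$. By \eqref{eq:tau}, it suffices to take $v=l+1$ in (i) and $v=1$ in (ii).

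(i) For any $\chi$ and $\theta$,
\[
\oc(\chi,\theta)B_{l+1}G=J_{[1,k+1]}\,\chi(x_{k+1})\,T_{[k+1,N+1]}\,T_{N+1}\,\theta(x_{N+2})\phi(x_{N+1})G .
\]
The function $H=\phi(x_{N+1})\phi(x_{N+2})G$ is symmetric in its last two variables. Hence $T_{N+1}H=H$, and $T_{N+1}x_{N+2}H=qx_{N+1}H$ by \eqref{eq:Tx}. Taking $\theta=\phi$ and $\theta=x\phi$ gives (i).

(ii) Both sides vanish if $l=0$. Otherwise put $H=\psi(x_{k+1})\psi(x_{k+2})\,T_{[k+2,N+1]}\,\theta(x_{N+1})G$. By \eqref{eq:J},
\[
A_1\,\oc(\psi,\theta)G=\frac{S_{[1,k+2]}\,x_{k+2}T_{k+1}H}{[k]!},\qquad
\oc(\psi,\theta)A_1G=\frac{S_{[1,k+2]}\,x_{k+1}H}{[k]!}.
\]
Now $x_{k+2}T_{k+1}=\bar T_{k+1}x_{k+1}$ and $S_{[1,k+2]}\bar T_{k+1}=qS_{[1,k+2]}$. Take $\theta=\phi$ and $\theta=x\phi$.

(iii) Let $\Pi=J_{[1,k+1]}\,\psi(x_{k+1})\,x_{k+1}$, and let $\Phi$ be multiplication by $\phi(x_{N+1})$. For indices in range,
\[
A_vB_w=\Pi\,\bar T_{[k+1,k+v]}\,T_{[k+w,N+1]}\,\Phi,\qquad
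B_wA_v=\Pi\,T_{[k+w+1,N+1]}\,\bar T_{[k+1,k+v]}\,\Phi .
\]
If $v<w$, the two middle factors of $A_vB_w$ commute, which is the first case. If $v>w$, then \eqref{eq:slide} and $\bar T_mT_m=q$ give the third case:
\begin{align*}
\bar T_{[k+1,k+v]}\,T_{[k+w,N+1]}
&=\bar T_{[k+1,k+w]}\,\bar T_{k+w}\,T_{[k+w,N+1]}\,\bar T_{[k+w,k+v-1]}\\
&=q\,T_{[k+w+1,N+1]}\,\bar T_{[k+1,k+v-1]} .
\end{align*}
By \eqref{eq:Tx} we have $x_{k+1}\bar T_{[k+1,N+1]}=T_{[k+1,N+1]}x_{N+1}$, so $A_{l+1}B_{l+1}=K$. For $v\le l$, the identity $T_{k+v}-\bar T_{k+v}=1-q$ gives
\[
A_vB_v-A_{v+1}B_{v+1}=(1-q)A_vB_{v+1}=(1-q)B_vA_v .
\]
The second case follows by descending induction on $v$.

(iv) The first relation is (iii) for $Z=A_1B_1$. The second follows from $K=A_{l+1}B_{l+1}$ together with (i) and (ii).
\end{proof}

\subsection{The $q$-boson relations}
Put
\[
\oa(\psi)=\oa_1(\psi),\qquad
\ob(\phi)=\sum_vq^{v-1}\ob_v(\phi)=J_{[k+1,N+1]}\,\phi(x_{N+1}),
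\]
and $A=\oa(x\psi)$, $B=\ob(\phi)$. The operators $\oa$, $\ob$ and $\oc$ preserve $V$, by \eqref{eq:J} and \eqref{eq:tau}. On $V_{k,l}$ we have $A_v=q^{v-1}A$ for $v\le l$, so $\sum_vB_vA_v=BA$. Lemma~\ref{lem:rel}(iii) gives $AB=Z+qBA$. Thus on $V$
\begin{equation}\label{eq:boson}
\begin{gathered}
AB=BA+K,\qquad Z=K+(1-q)BA,\qquad KY=qYK,\\
AY=qYA,\qquad AK=qKA,\qquad YB=BY,\qquad ZB=BZ,\qquad KB=qBK .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:three}
On $V$ we have
\begin{align}
(Z-dY)^\gamma&=\sum_p\qb\gamma p(1-q)^p\,B^p(K-dY)^{\gamma-p}A^p,\label{eq:one}\\
A^\alpha B^\beta&=\sum_t\qb\alpha t\qb\beta t[t]!\;B^{\beta-t}K^tA^{\alpha-t},\label{eq:two}\\
(Y-cK)^L&=\sum_r\qb Lr q^{\binom r2}(1-q)^rc^r\,B^r(Y-cZ)^{L-r}A^r.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Write $R=K-dY$ and $Q=Y-cZ$. The relations \eqref{eq:boson} give
\begin{align*}
(Z-dY)\cdot B^pR^mA^p&=B^pR^{m+1}A^p+(1-q)q^m\,B^{p+1}R^mA^{p+1},\\
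A\cdot B^mK^tA^j&=q^t\,B^mK^tA^{j+1}+[m]\,B^{m-1}K^{t+1}A^j,\\
B^rQ^mA^r\cdot(Y-cK)&=q^r\,B^rQ^{m+1}A^r+(1-q)q^rc\,B^{r+1}Q^mA^{r+1}.
\end{align*}
The identities follow by induction on $\gamma$, $\alpha$ and $L$, using the two $q$-Pascal rules.
\end{proof}

\subsection{A single tile}
\begin{prop}\label{prop:tile}
On $V$ we have
\begin{equation}\label{eq:tile}
(Y-aK)^\delta A^\alpha\,B^\beta(Z-dY)^\gamma
=\sum\mathrm{wt}\cdot B^{\beta'}(Y-cZ)^{\gamma'}\,(K-bY)^{\delta'}A^{\alpha'},
\end{equation}
where the sum is over the square tiles with top label $(\alpha,\delta)$ and left label $(\beta,\gamma)$.
\end{prop}

\begin{proof}
Apply \eqref{eq:one}, and then apply \eqref{eq:two} to $A^\alpha B^{\beta+p}$. Move the $B$'s to the left and the $A$'s to the right. The left side becomes a sum over $p$ and $t$ of the terms
\[
B^h\,(Y-q^haK)^\delta K^t(K-dY)^{\gamma-p}\,A^{\alpha+p-t},
\]
with coefficients $q^{(\alpha-t)(\gamma-p)}(1-q)^p\,[t]!\qb\gamma p\qb\alpha t\qb{\beta+p}t$.

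The middle factor involves only $Y$ and $K$, which satisfy $KY=qYK$. We expand it from left to right, using three cases of Lemma~\ref{lem:binomial}:
\begin{equation}\label{eq:middle}
\begin{aligned}
(Y-q^haK)^\delta&=\sum_g\qb\delta g\br{c}{q^ha}_g\,(Y-cK)^{\delta-g}K^g,\\
K^{g+t}&=\sum_e\qb{g+t}e\frac{q^{\binom e2}d^e}{(cd;q)_{g+t}}\,(Y-cK)^e(K-dY)^{g+t-e},\\
(K-dY)^M&=\sum_f\qb Mf\frac{\br bd_f\,(cd;q)_{M-f}}{(bc;q)_M}\,(Y-cK)^f(K-bY)^{M-f}.
\end{aligned}
\end{equation}
This turns it into a combination of the products $(Y-cK)^L(K-bY)^{\delta'}$.

Finally, apply \eqref{eq:three} and move $A^r$ past $(K-bY)^{\delta'}$, which produces $q^{r\delta'}$. The product of all the coefficients is $\rho\,\pi$.
\end{proof}

\subsection{A column}
A \emph{state} is a sequence of labels $\zeta=((\beta_i,\gamma_i))_{0\le i\le P}$. We attach to it the vector
\[
\ket\zeta=\ob(\phi_0)^{\beta_0}\,\oc(1,\phi_0)^{\gamma_0}\cdots\ob(\phi_P)^{\beta_P}\,\oc(1,\phi_P)^{\gamma_P}\cdot1\ \in V_{\sum\gamma_i,\,\sum\beta_i},
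\]
where $1\in V_{0,0}$. Since $S_{[1,n]}=J_{[1,n]}\cdots J_{[1,1]}$, we have
\begin{equation}\label{eq:pure}
\ket{(m_i(\mu),0)_i}=F_\mu\in V_{0,n},\qquad
\ket{(0,m_i(\mu))_i}=F_\mu\in V_{n,0}.
\end{equation}
Fix parameters $c,d$, and put $\psi=1/(1-cx)$ and $u=(x-d)\psi$. Let $U$ act on $W_{k,l}$ as multiplication by $u(x_1)\cdots u(x_k)$. This product is symmetric in the first $k$ variables, so
\begin{equation}\label{eq:U}
U\oa_v(\chi)=\oa_v(u\chi)U,\qquad U\ob_v(\phi)=\ob_v(\phi)U,\qquad U\oc(\chi,\phi)=\oc(u\chi,\phi)U .
\end{equation}
Let $\mathcal Z_\alpha(\zeta,\zeta')$ be the total weight of a column of square tiles with left labels $\zeta$, right labels $\zeta'$, top label $(\alpha,0)$ and bottom label $(0,0)$, where row $i$ has parameters $(a_i,b_i,c,d)$.

\begin{prop}\label{prop:column}
We have
\[
\oa(x\psi)^\alpha\,U\ket\zeta=\sum_{\zeta'}\mathcal Z_\alpha(\zeta,\zeta')\,\ket{\zeta'}+O(P+1).
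\]
Suppose that all $a_i$ equal $c$, and that $\zeta$ vanishes below some row $i_0<P$. Then there is no error term, and every $\zeta'$ that occurs vanishes below row $i_0+1$.
\end{prop}

\begin{proof}
Use \eqref{eq:U} to move $U$ to the right, where it fixes $1$. This replaces each $\oc(1,\phi_i)$ by $\oc(u,\phi_i)$. With $\phi=\phi_i$, bilinearity of $\oc$ gives
\begin{align*}
Z-dY&=\oc(u,\phi_i),& Y-a_iK&=\oc\big(\psi,(1-a_ix)\phi_i\big),\\
Y-cZ&=\oc(1,\phi_i),& K-b_iY&=\oc\big(\psi,(1-a_{i+1}x)\phi_{i+1}\big).
\end{align*}
So the operator $K-b_iY$ of row $i$ is the operator $Y-a_{i+1}K$ of row $i+1$, while $A$ is the same in all rows. We may therefore apply \eqref{eq:tile} to rows $0,1,\dots,P$ in turn.

The result is a sum over columns of tiles. If the bottom label is $(\alpha',\delta')$, the corresponding word ends with $\oc(\psi,(x-b_P)\phi_P)^{\delta'}A^{\alpha'}\cdot1$. This is zero if $\alpha'>0$, and it is $O(P+1)$ if $\delta'>0$. The first claim follows.

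A tile with $\beta=\gamma=0$ has $p=t=h=0$. If also $a=c$, its weight contains $\br cc_g$, which vanishes unless $g=0$. In that case $\delta'=0$. Together with \eqref{eq:cons}, this proves the second claim.
\end{proof}

\section{Higher spin Puzzles}\label{sec:hom}

In this section all the parameters $a_i,b_i,c,d$ equal $s$.

\subsection{The product rule}
Put $\chi=x/(1-sx)$ and regard $F_\mu$ as an element of $V_{0,n}$, where $U$ acts trivially. By \eqref{eq:U} and \eqref{eq:J},
\begin{align*}
\big(\oa(\chi)^{m_0(\lambda)}U\big)\cdots\big(\oa(\chi)^{m_{\lambda_1}(\lambda)}U\big)F_\mu
&=\oa(\chi u^{\lambda_n})\cdots\oa(\chi u^{\lambda_1})\,F_\mu\\
&=S_{[1,n]}\Big(F_\mu\prod_i\chi(x_i)u(x_i)^{\lambda_i}\Big)
=F_\lambda F_\mu\prod_i\chi(x_i).
\end{align*}
We also compute the left side by applying Proposition~\ref{prop:column} once for each column, with $P>\lambda_1+\mu_1$. There are no error terms. The final states lie in $V_{n,0}$, so by \eqref{eq:pure} they are functions $F_\nu$. The coefficient of $F_\nu$ is the total weight of the homogeneous puzzles with boundary $(\lambda,\mu,\nu)$.

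Multiplying by $(1-q)^{2n}\prod_i\chi(x_i)$ and using \eqref{eq:relation} gives the first claim of Theorem~\ref{thm:hom}. The second follows from \eqref{eq:rho} and \eqref{eq:pihom}.\qed

\subsection{The range of positivity}
We prove Theorem~\ref{thm:range}(a). Non-negativity for $0\le q<1$ and $0<s<1$ follows from Theorem~\ref{thm:hom}.

To reach the second region, use \eqref{eq:GWZJ} to define $\rf_\lambda$ for all weakly decreasing integer sequences. Adding $1$ to every part multiplies $\rf_\lambda$ by $\prod_i(1-sx_i)/(x_i-s)$. So each structure constant of the larger family equals one of the original family. Put $\lambda^*_i=-1-\lambda_{n+1-i}$. Reversing the variables inside the sum in \eqref{eq:GWZJ} shows that
\[
\rf_\lambda(x;q^{-1},s^{-1})=s^nq^{-\binom{n+1}2}\,\rf_{\lambda^*}(x;q,s).
\]
Hence
\[
\cc^\nu_{\lambda\mu}(q^{-1},s^{-1})=s^nq^{-\binom{n+1}2}\,\cc^{\nu^*}_{\lambda^*\mu^*}(q,s),
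\]
which gives non-negativity for $q,s>1$.

For the converse, take $\lambda=\mu=0^n$ and $\nu=(1^{n-e},0^e)$. There is one puzzle of non-zero weight. Its top tile has $t=n$ and $r=0$, and its other tiles have weight $1$. Thus
\[
\cc^{\nu}_{\lambda\mu}=\frac{(q;q)_n}{(s^2;q)_n}\qb ne q^{\binom e2}s^e .
\]
Suppose that these numbers are all non-negative. From $n=1$ we get $(1-q)/(1-s^2)>0$ and $s>0$. From $n=2$, comparing $e=2$ with $e=0$, we get $qs^2\ge0$. These inequalities describe the two stated regions.\qed

\subsection{Non-vanishing}
We prove Theorem~\ref{thm:range}(b). All weights are non-negative, and by \eqref{eq:pihom} a tile has positive weight exactly when $f=0$ and $g\le h$. It remains to show that edge labels satisfying \eqref{eq:cons} belong to such a tile if and only if \eqref{eq:ineq} holds.

For such a tile, $\gamma'\le L\le\delta+t\le\alpha+\delta$ and $\delta'\le h+t+\gamma-p=\beta+\gamma$.

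Conversely, given edge labels satisfying \eqref{eq:cons} and \eqref{eq:ineq}, put
\begin{gather*}
p=\max(\gamma-\delta',0),\qquad t=\min(\alpha,\beta+p),\qquad g=\min(\delta,h),\\
e=g+t+\gamma-p-\delta',\qquad f=0,\qquad r=\beta'-h .
\end{gather*}
Then $g+t=\min(\alpha+\delta,\beta+p)$ and $e\le g+t$. If $p>0$, then $e=g+t\ge0$. If $p=0$, then $e=\min(\alpha+\delta,\beta)+\gamma-\delta'$, which is non-negative by \eqref{eq:cons} and \eqref{eq:ineq}.

If $h=0$, then $r=\beta'\ge0$. Otherwise $t=\alpha$ and $r=\alpha'-p$. This is non-negative because $\alpha'=(\alpha+\delta-\gamma')+\gamma-\delta'\ge\gamma-\delta'$. Finally $M=\delta'$, and \eqref{eq:cons} gives $L-r=\gamma'\ge0$ and $\alpha+p-t+r=\alpha'$. So these inner labels define a tile of positive weight with the given edges.\qed

\section{Inhomogeneous Puzzles}\label{sec:inhom}

In Section~\ref{sec:hom} the first group of variables grew from size $0$ to size $n$. We now let it shrink from size $n$ to size $0$. This reverses the order of the columns, which is what makes the inhomogeneous rule positive.

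\subsection{Thin columns}
Let $\iota\colon W_{k,l}\to W_{k-1,l+1}$ be the inclusion, with $\iota=0$ if $k=0$. On $W_{k,l}$ we have
\[
\oc(1,\phi)=\sum_{m=1}^{k+1}q^{m-1}\,T_{[m,N+1]}\,\phi(x_{N+1}).
\]
Separating the last term gives the second of the relations
\begin{equation}\label{eq:iota}
\iota\,\ob_v(\phi)=\ob_{v+1}(\phi)\,\iota,\qquad
\iota\,\oc(1,\phi)=\oc(1,\phi)\,\iota+q^k\,\ob_1(\phi).
\end{equation}
The first is immediate from the definition of $\ob_v$.

Define $\orr=S_{[k,N]}\,\iota/[l]!\colon V_{k,l}\to V_{k-1,l+1}$. Then on $V_{k,l}$
\begin{equation}\label{eq:r}
\orr\,\ob(\phi)=\ob(\phi)\,\orr,\qquad
\orr\,\oc(1,\phi)=\oc(1,\phi)\,\orr+q^k\,\ob(\phi).
\end{equation}
Indeed, for $k\ge1$ both sides of the first relation equal $S_{[k,N+1]}\,\phi(x_{N+1})/[l]!$, by \eqref{eq:SS}. The second follows by applying $S_{[k+1,N+1]}/[l]!$ to \eqref{eq:iota} and using \eqref{eq:tau}.

\begin{lemma}\label{lem:thin}
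The vector $\orr^m\ket\zeta$ equals $[m]!\sum\mathrm{wt}\cdot\ket{\zeta'}$. The sum is over thin columns with left labels $\zeta$, top label $(0,0)$ and bottom label $(m,0)$, and $\zeta'$ denotes their right labels.
\end{lemma}

\begin{proof}
By \eqref{eq:r}, the operator $\orr$ replaces one letter $\oc(1,\phi_i)$ of $\ket\zeta$ by $\ob(\phi_i)$, with a factor $q$ for each letter $\oc$ to its right. Fix the set of $m$ letters replaced by $\orr^m$. Summing over their order gives $[m]!$, times a factor $q$ for each pair consisting of a replaced letter and a surviving letter $\oc$ to its right.

Suppose that $t_i$ letters are replaced in row $i$. The pairs within row $i$, summed over the choice of these letters, give $\qb{\gamma_i}{t_i}$. The pairs whose surviving letter is in row $i$ and whose replaced letter is in an earlier row give $q^{(t_0+\dots+t_{i-1})(\gamma_i-t_i)}$. The product is the weight of the thin tile. Since $\ob(\phi_i)$ commutes with $\oc(1,\phi_i)$, the resulting word is $\ket{\zeta'}$.
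\end{proof}

\subsection{Final equation}
Let $U_j$ be the operator $U$ with $(c,d)=(c_j,d_{j-1})$. Regard $F_\mu$ as an element of $V_{n,0}$, and let $k_j$ be the number of parts of $\lambda$ greater than $j$. Induction on $j$ gives
\[
\orr^{m_j(\lambda)}U_j\cdots\orr^{m_1(\lambda)}U_1\,\orr^{m_0(\lambda)}F_\mu
=S_{[k_j+1,n]}\Big(F_\mu\prod_{i=1}^n\widetilde\phi_{\min(\lambda_i,j)}(x_i)\Big)\in V_{k_j,n-k_j}.
\]
Here we use \eqref{eq:SS}, and the fact that $U_{j+1}$ multiplies by a function of $x_1,\dots,x_{k_j}$ only. For $j=\lambda_1$ the right side is $\widetilde F_\lambda F_\mu$.

By \eqref{eq:pure}, Lemma~\ref{lem:thin} and Proposition~\ref{prop:column} with $\alpha=0$, the left side is
\[
\sum_{\nu_1\le P}C^\nu_{\lambda\mu}F_\nu+O(P+1).
\]
The coefficients do not depend on $P$, so letting $P\to\infty$ proves the expansion in Theorem~\ref{thm:inhom}. The bound on $\nu_1$ follows from the second claim of Proposition~\ref{prop:column}.\qed

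\subsection{Positivity}\label{sec:pos}
We prove Theorem~\ref{thm:graham}. Consider a puzzle in which no factor $\pi$ is identically zero. We claim that the left labels of square column $j$ have $\gamma=0$ in all rows $i<j-1$. This is vacuous for $j=1$. Assume it for $j$.

The top label of the column is $(0,0)$. So its tiles in rows $i<j-1$ have $\alpha=\gamma=\delta=0$, and hence $\pi=1$ and $\alpha'=\gamma'=\delta'=0$. The tile in row $j-1$ then has $\alpha=\delta=0$, so $t=g=e=0$. It also has $b=d=b_{j-1}$, which forces $f=0$. Thus $L=r=\gamma'=0$ and $\pi=1$. Thin tiles do not increase $\gamma$, so the claim holds for $j+1$.

Consequently, only tiles with $i\ge j$ can have $\pi\ne1$. For them the two brackets in \eqref{eq:pi} are
\[
\br{a_j}{q^ha_i}_g\qquad\text{and}\qquad\br{b_i}{b_{j-1}}_f .
\]
The second law in \eqref{eq:cons} shows that $\sum_i(\beta_i+\gamma_i)=n$ along every vertical line. Summing the first law over the rows above a given tile shows that $\alpha+\gamma+\delta\le n$ for that tile. Since $g\le\delta$ and $f\le M\le\alpha+\gamma+\delta$, we get $f,g\le n$. So $\pi\in\mathcal P_n$. The factors $\rho$ and the weights of thin tiles lie in $\mathbb N[q,1-q]$, which proves the first claim.

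The relation $\preceq$ is transitive, and $y\preceq x$ implies $q^hy\preceq x$. It also implies $\br xy_k\ge0$ for $k\le n$: either all the factors are non-negative, or one of them is zero. Hence all the generators of $\mathcal P_n$ are non-negative under the stated conditions. These conditions hold for $b_0=0$ and $a_i=b_i=s\in[0,1)$, $i\ge1$, which is the stable case.\qed

\section{Nonsymmetric functions}\label{sec:nonsym}

To prove Theorem~\ref{thm:nonsym}, we repeat the argument in $W$ instead of $V$.

\subsection{The tile relation for words}
Let $\mathbb A_m$ and $\mathbb B_m$ stand for arbitrary words of length $m$ in the $A_v$ and in the $B_v$. Let $\sum^+$ denote a finite linear combination with coefficients in $\mathbb N[q,1-q]$. On any fixed $W_{k,l}$,
\begin{align*}
(Z-dY)^\gamma&={\sum}^+\,\mathbb B_p\,(K-dY)^{\gamma-p}\,\mathbb A_p,\\
\mathbb A_\alpha\mathbb B_\beta&={\sum}^+\,\mathbb B_{\beta-t}\,K^t\,\mathbb A_{\alpha-t},\\
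(Y-cK)^L&={\sum}^+\,c^r\,\mathbb B_r\,(Y-cZ)^{L-r}\,\mathbb A_r .
\end{align*}
The first and third formulas follow by induction from Lemma~\ref{lem:rel}(i), (ii) and (iv). With $R$ and $Q$ as in Lemma~\ref{lem:three}, the induction steps are
\begin{align*}
(Z-dY)\cdot\mathbb B_pR^m\mathbb A_p&=\mathbb B_pR^{m+1}\mathbb A_p+(1-q)q^m\sum_v\mathbb B_pB_v\,R^m\,A_v\mathbb A_p,\\
\mathbb B_rQ^m\mathbb A_r\cdot(Y-cK)&=q^r\,\mathbb B_rQ^{m+1}\mathbb A_r+(1-q)q^rc\sum_v\mathbb B_rB_v\,Q^m\,A_v\mathbb A_r .
\end{align*}
For the second formula, discard the words that contain a letter with index out of range, since they vanish. Rewrite the adjacent pairs $A_vB_w$, $A_vK$ and $KB_w$ by Lemma~\ref{lem:rel}(i)--(iii). Each step has coefficients in $\mathbb N[q,1-q]$ and reduces the number of pairs of letters that violate the order $B,K,A$. So the process ends in the stated form.

The expansions \eqref{eq:middle} use only $KY=qYK$, which holds on $W$. The proof of Proposition~\ref{prop:tile} therefore gives
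\begin{equation}\label{eq:wordtile}
(Y-aK)^\delta\,\mathbb A_\alpha\,\mathbb B_\beta\,(Z-dY)^\gamma
={\sum}^+\,\pi\cdot\mathbb B_{\beta'}\,(Y-cZ)^{\gamma'}(K-bY)^{\delta'}\,\mathbb A_{\alpha'} .
\end{equation}
Each term corresponds to a square tile, and $\pi$ is its factor \eqref{eq:pi}.

\subsection{Final equation}
Take $c_j=a_j$ and $d_j=b_j$. Write $\kappa=\sigma\lambda$ as in the definition of $E_\kappa$, and regard $F_\mu$ as an element of $W_{n,0}$. Then
\begin{equation}\label{eq:dominant}
\phi_\lambda F_\mu=\iota^{m_{\lambda_1}(\lambda)}U_{\lambda_1}\cdots\iota^{m_1(\lambda)}U_1\,\iota^{m_0(\lambda)}F_\mu\ \in W_{0,n}.
\end{equation}
Generalise the vectors $\ket\zeta$ by allowing any word of length $\beta_i$ in the $\ob_v(\phi_i)$ in place of $\ob(\phi_i)^{\beta_i}$. By \eqref{eq:wordtile} and the proof of Proposition~\ref{prop:column}, $U_j$ acts on such vectors through columns of square tiles, up to $O(P+1)$. By \eqref{eq:iota} and Lemma~\ref{lem:rel}(i), $\iota^m$ acts on them through thin columns, with coefficients in $\mathbb N[q]$.

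So \eqref{eq:dominant} is, up to $O(P+1)$, a finite sum of terms, each attached to an inhomogeneous puzzle with some boundary $(\lambda,\mu,\nu)$. The coefficient of a term is an element of $\mathbb N[q,1-q]$ times the product of the factors $\pi$ of its puzzle. By Section~\ref{sec:pos}, it lies in $\mathcal P_n$. The vector in that term is
\[
\ob_{v_n}(\phi_{\nu_n})\cdots\ob_{v_1}(\phi_{\nu_1})\cdot1,
\]
which is a product of operators $T_m$ applied to $\phi_\nu$. Empty rows contribute nothing, so the terms with a given $\nu$ do not depend on $P$ once $P\ge\max(\mu_1,\nu_1)$. We let $P\to\infty$.

Now apply $T_\sigma$, which commutes with $F_\mu$. The product $T_mT_{\sigma'}$ is either $T_{\sigma_m\sigma'}$ or $(1-q)T_{\sigma'}+qT_{\sigma_m\sigma'}$. Hence every product of the $T_m$ is an $\mathbb N[q,1-q]$-combination of the $T_{\sigma'}$. Also $T_{\sigma'}\phi_\nu=E_{\sigma'\nu}$ for every $\sigma'$, because $T_m$ fixes $\phi_\nu$ when $\nu_m=\nu_{m+1}$. This proves the first expansion.

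Finally, $T_\omega=T_{\omega\sigma}T_{\sigma^{-1}}$ and $\bar T_\sigma=q^{\ell(\sigma)}T_{\sigma^{-1}}^{-1}$, so $T_\omega\bar E_\kappa=q^{\ell(\kappa)}E_{\omega\kappa}$. Applying $T_\omega^{-1}$ to the expansion of $E_{\omega\kappa}F_\mu$ gives the second expansion.\qed

\appendix
\section{A non-commutative binomial formula}

The following is a form of the binomial formula of Rosengren \cite{Ros} and Povolotsky \cite{Pov}. We derive it in our notation.

\begin{lemma}\label{lem:binomial}
If $KY=qYK$ and $\xi,\eta,b,c$ are scalars, then
\[
(\xi Y+\eta K)^m=\sum_{j=0}^m\qb mj\frac{\br{b\eta}{-\xi}_{m-j}\,\br{c\xi}{-\eta}_j}{(bc;q)_m}\,(Y-cK)^{m-j}(K-bY)^j .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the linear map with $\Lambda(z^i)=q^{-\binom i2}Y^{m-i}K^i$ for $0\le i\le m$. Expanding and moving every $Y$ to the left shows that
\[
(\xi_1Y+\eta_1K)\cdots(\xi_mY+\eta_mK)=\Lambda\Big(\prod_{i=1}^m(\xi_i+q^{m-i}\eta_iz)\Big).
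\]
It is therefore enough to prove that
\[
\br{\eta z}{-\xi}_m=\sum_{j=0}^m\qb mj\frac{\br{b\eta}{-\xi}_{m-j}\,\br{c\xi}{-\eta}_j}{(bc;q)_m}\,(q^jcz;q)_{m-j}\,\br zb_j .
\]
After multiplication by $(bc;q)_m$ this is a polynomial identity, so we may assume that the scalars are generic. The term $j=0$ is $\xi^m(-b\eta/\xi;q)_m(cz;q)_m/(bc;q)_m$. Dividing by it, and writing $y_1=-c\xi/\eta$, $y_2=z/b$ and $y_3=cz$, the identity becomes
\[
\frac{(y_3/y_1;q)_m\,(y_3/y_2;q)_m}{(y_3;q)_m\,(y_3/(y_1y_2);q)_m}
=\sum_{j=0}^m\frac{(q^{-m};q)_j\,(y_1;q)_j\,(y_2;q)_j}{(q;q)_j\,(y_3;q)_j\,(q^{1-m}y_1y_2/y_3;q)_j}\,q^j .
\]
This is the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR}.
\end{proof}

\begin{thebibliography}{HLMW11}

\bibitem[Bor17]{Bor} A.~Borodin, \emph{On a family of symmetric rational functions}, Adv. Math. \textbf{306} (2017).

\bibitem[BP18]{BP} A.~Borodin and L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. \textbf{24} (2018).

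\bibitem[BW17]{BW1} A.~Borodin and M.~Wheeler, \emph{Spin $q$-Whittaker polynomials}, arXiv:1701.06292.

\bibitem[BW18]{BW2} A.~Borodin and M.~Wheeler, \emph{Coloured stochastic vertex models and their spectral theory}, arXiv:1808.01866.

\bibitem[Buc02]{Buch} A.~S.~Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002).

\bibitem[DJL26]{DJL} J.~Du, E.~Y.~Jin and X.~Lin, \emph{Positivity for a $t$-analogue of refined Littlewood--Richardson rules}, arXiv:2610.35708.

\bibitem[GdGW17]{GdGW} A.~Garbali, J.~de~Gier and M.~Wheeler, \emph{A new generalisation of Macdonald polynomials}, Comm. Math. Phys. \textbf{352} (2017).

\bibitem[GR04]{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

\bibitem[Gra01]{Gra} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001).

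\bibitem[GWZJ25]{GWZJ} A.~Gunna, M.~Wheeler and P.~Zinn-Justin, \emph{Structure constants for spin Hall--Littlewood functions}, arXiv:2504.19205.

\bibitem[HLMW11]{HLMW} J.~Haglund, K.~Luoto, S.~Mason and S.~van~Willigenburg, \emph{Refinements of the Littlewood--Richardson rule}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[KT03]{KT} A.~Knutson and T.~Tao, \emph{Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. \textbf{119} (2003).

\bibitem[KZJ21]{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability II: multiplying motivic Segre classes}, arXiv:2102.00563.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mac03]{Mac2} I.~G.~Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[MS99]{MS} A.~I.~Molev and B.~E.~Sagan, \emph{A Littlewood--Richardson rule for factorial Schur functions}, Trans. Amer. Math. Soc. \textbf{351} (1999).

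\bibitem[Pov13]{Pov} A.~M.~Povolotsky, \emph{On the integrability of zero-range chipping models with factorized steady states}, J. Phys. A \textbf{46} (2013).

\bibitem[Ram06]{Ram} A.~Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. \textbf{2} (2006).

\bibitem[Ros00]{Ros} H.~Rosengren, \emph{A non-commutative binomial formula}, J. Geom. Phys. \textbf{32} (2000).

\bibitem[Sch06]{Sch} C.~Schwer, \emph{Galleries, Hall--Littlewood polynomials, and structure constants of the spherical Hecke algebra}, Int. Math. Res. Not. (2006).

\bibitem[Tak14]{Tak} Y.~Takeyama, \emph{A deformation of affine Hecke algebra and integrable stochastic particle system}, arXiv:1407.1960.

\bibitem[WZJ19]{WZJ} M.~Wheeler and P.~Zinn-Justin, \emph{Littlewood--Richardson coefficients for Grothendieck polynomials from integrability}, J. Reine Angew. Math. \textbf{757} (2019).

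\bibitem[ZJ19]{ZJ} P.~Zinn-Justin, \emph{Honeycombs for Hall polynomials}, arXiv:1909.10720.

\end{thebibliography}

\end{document}
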